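# A short proof of the classical–quantum capacity theorem for compound quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boche, Janßen and Saeedinaeeni determined the rates at which classical messages and entanglement can be sent together through an unknown member of an arbitrary family of quantum channels. We give a short, self-contained proof of their theorem, including exponential decay of the maximal error. The encoders and the decoder are the isometries in the polar decompositions of explicit random matrices. One second-moment computation controls the classical and quantum messages together. No earlier coding theorem or decoupling theorem is used.

## 1. The theorem

All spaces are finite-dimensional and logarithms are natural; changing the base only rescales the rates. We omit tensor factors of the identity. For a projector $P$ we write $P^\perp=1-P$, and $\{Y\ge t\}$ denotes a spectral projector. The Hilbert–Schmidt norm is $\|\cdot\|_2$. A unit vector and its pure state share a symbol.

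**Codes.** Let $\mathfrak I$ be any nonempty set of channels from $A$ to $B$. Put $F=\mathbb C^K$ and $\Phi=K^{-1/2}\sum_k|kk\rangle$. An $(n,M,K)$ code consists of states $\Psi_1,\dots,\Psi_M$ on $F\otimes A^{\otimes n}$ and completely positive maps $\mathcal R_1,\dots,\mathcal R_M$ from $B^{\otimes n}$ to a space containing $F$, with trace-preserving sum. Its error for message $m$ on a channel $\mathcal M$ from $A^{\otimes n}$ to $B^{\otimes n}$ is

$$e_m(\mathcal M)=1-\langle\Phi|(\mathrm{id}\otimes\mathcal R_m\circ\mathcal M)(\Psi_m)|\Phi\rangle .$$

There are two tasks.

* In classically enhanced entanglement *transmission* (CET), $\Psi_m=(\mathrm{id}\otimes\mathcal P_m)(\Phi)$ for encoding channels $\mathcal P_m$.
* In classically enhanced entanglement *generation* (CEG), the $\Psi_m$ are arbitrary pure states.

A code with isometric encoders is of both kinds.

A pair $r_1,r_2\ge0$ is *achievable* if, for all $\delta,\eta>0$ and all large $n$, some code has $M\ge e^{n(r_1-\delta)}$, $K\ge e^{n(r_2-\delta)}$, and $e_m(\mathcal N^{\otimes n})\le\eta$ for all $m$ and all $\mathcal N\in\mathfrak I$. This defines closed regions $C_{CET}$ and $C_{CEG}$. Bounding only the average over $m$ defines $\overline C_{CET}$ and $\overline C_{CEG}$.

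**Ensembles.** An ensemble $(p,\psi)$ on $A$ is a distribution $p$ on a finite set together with unit vectors $\psi_x\in R\otimes A$. For a channel $\mathcal N$, evaluate entropies on

$$\omega_{XRB}=\sum_xp(x)|x\rangle\langle x|\otimes(\mathrm{id}\otimes\mathcal N)(\psi_x)$$

and put

$$\chi(\mathcal N)=I(X;B)=H(B)-H(B|X),\qquad Q(\mathcal N)=I(R\rangle BX)=H(B|X)-H(RB|X).$$

These numbers depend on $\psi_x$ only through $\operatorname{tr}_R\psi_x$, so it makes no difference whether one requires $R\cong A$. Define

$$\hat C(\mathcal N,p,\psi)=\{(r_1,r_2):\ 0\le r_1\le\chi(\mathcal N),\ \ 0\le r_2\le Q(\mathcal N)\},$$

$$\mathcal C(\mathfrak I)=\operatorname{cl}\Big(\bigcup_{l\ge1}\frac1l\bigcup_{(p,\psi)\text{ on }A^{\otimes l}}\ \bigcap_{\mathcal N\in\mathfrak I}\hat C(\mathcal N^{\otimes l},p,\psi)\Big).$$

**Theorem** ([1, Theorem 5]). *For every $\mathfrak I$,*

$$C_{CET}(\mathfrak I)=\overline C_{CET}(\mathfrak I)=C_{CEG}(\mathfrak I)=\overline C_{CEG}(\mathfrak I)=\mathcal C(\mathfrak I).$$

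*Moreover, for each point of $\mathcal C(\mathfrak I)$ and each $\delta>0$, the codes can be taken with isometric encoders and maximal error at most $e^{-\gamma n}$, for some $\gamma>0$ and all large $n$.*

## 2. Previous proofs and what is new

For a single known channel the theorem is due to Devetak and Shor [2]. The quantum capacity of compound channels is due to Bjelaković, Boche and Nötzel [3]. The only proof of the full theorem that I know is that of [1]. Its direct part has four stages:

1. It imports Mosonyi's coding theorem for compound classical–quantum channels [4].
2. It extends the decoupling-based codes of [3, 5] to products of subspaces, using typical Kraus operators and unitary designs.
3. It joins the two codes by the gentle measurement lemma.
4. It passes from maximally mixed inputs to general inputs by a type decomposition and a further blocking.

There are other proofs of special cases. For a known channel, see the one-shot hybrid theorems [6, 7], and the proofs for the quantum rate alone by decoupling [8], Petz recovery [9] and state discrimination [10]. For unknown channels, quantum rates are treated by decoupling in [11] and by Schur–Weyl duality in [12], and classical rates by universal tests in [13]. To my knowledge, none of these gives the joint region for a compound channel.

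**What is new.** The proof below replaces all four stages by one code. Lemma 1 turns any family of projectors with small partial traces into a joint classical–quantum code. The code works for every channel whose outputs nearly lie in the ranges of those projectors, and the input ensemble is arbitrary. Lemma 2 obtains the projectors from a scalar Chernoff bound. Apart from linear algebra and Markov's inequality, we use only Stinespring dilation, the volume bound for nets, and textbook entropy inequalities.

For a fixed ensemble, the argument directly achieves all nonnegative pairs with

$$r_2\le\inf_{\mathfrak I}Q,\qquad r_1+r_2\le\inf_{\mathfrak I}(\chi+Q).$$

This set contains the rectangle of [1]. It is a compound version of the trapezoid in [14].

**Borrowed ideas.** Random-phase codewords come from Lloyd [15]; see also [16]. Decoding through the square root of a Gram matrix goes back to Hausladen et al. [17], and Shor [18] applied it coherently to pairs consisting of a codeword and an error. Rizzo et al. [12] use polar recovery for a channel-independent error space. Merging many projectors into one appears in [19, 20]. The net argument and the converse are standard.

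Sections 3–6 contain the complete proof. The appendix, which that proof does not use, recovers the jamming theorems of [1].

## 3. The code

**Lemma 1.** *Let $(p,\psi)$ be an ensemble on $A$, and let $\Pi_x$ be projectors on $R\otimes B$ with*

$$\operatorname{tr}_R\Pi_x\le a\,1_B\ \text{ for all }x,\qquad \sum_xp(x)\operatorname{tr}_R\Pi_x\le b\,1_B. \tag{1}$$

*For a channel $\mathcal N$ put $\varepsilon(\mathcal N)=\sum_xp(x)\operatorname{tr}[\Pi_x^\perp(\mathrm{id}\otimes\mathcal N)(\psi_x)]$. For every $M\ge1$ and $1\le K\le\dim A$, there is a random $(1,M,K)$ code with isometric encoders such that, for every $\mathcal N$ and every $m$,*

$$\mathbb E\,e_m(\mathcal N)\le16\,\varepsilon(\mathcal N)+8Ka+8MKb .$$

*If $K=\dim R=1$, the term $8Ka$ can be omitted.*

**Proof.** Draw $x_1,\dots,x_M$ independently from $p$. For each label $j=(m,k)\in[M]\times[K]$, put $\Pi_j=\Pi_{x_m}$ and independently draw a vector $g_j\in R$ whose coordinates are independent uniform fourth roots of unity. Thus $\mathbb E|g_j\rangle\langle g_j|=1_R$. Define

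$$C_m=\sum_k\big(\langle g_{(m,k)}|\otimes1_A\big)|\psi_{x_m}\rangle\langle k|\ :\ F\to A,$$

$$D=\sum_j|j\rangle\otimes\Pi_j\big(|g_j\rangle\otimes1_B\big)\ :\ B\to\mathbb C^M\otimes F\otimes R\otimes B .$$

Each target space is at least as large as its source. Hence there are polar decompositions

$$C_m=V_m|C_m|,\qquad D=W|D|$$

in which $V_m$ and $W$ are isometries. **The sender applies $V_m$. The receiver applies $W$, measures $\mathbb C^M$, keeps $F$, and discards $RB$.**

Fix $m$ and $\mathcal N$, and write $\varepsilon=\varepsilon(\mathcal N)$. Let $U:A\to B\otimes E$ be a Stinespring isometry of $\mathcal N$, and put $\phi=U\psi_{x_m}\in R\otimes B\otimes E$. We show that $WUV_m$ is close to the isometry

$$J:\ |k\rangle\mapsto|m,k\rangle\otimes\phi .$$

Since $\phi$ does not depend on $k$, the map $J$ delivers both messages perfectly.

*Step 1: the Gram matrix $\Gamma=DD^\dagger$.* Fix $i=(m,k)$ and put $Z_j=|g_j\rangle\langle g_i|-\delta_{ij}1_R$. The diagonal of $Z_i$ vanishes. Apart from that diagonal, the entries of each $Z_j$ are orthonormal as random variables. So for every fixed $Y\ge0$ on $RB$,

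$$\mathbb E\,Z_j^\dagger YZ_j\le\sum_{\alpha,\beta}|\beta\rangle\langle\alpha|\,Y\,|\alpha\rangle\langle\beta|=1_R\otimes\operatorname{tr}_RY, \tag{2}$$

where $\alpha,\beta$ run over the coordinate basis of $R$. By the definition of $D$,

$$(\Gamma-1)(|i\rangle\otimes\phi)=\sum_j|j\rangle\otimes\Pi_jZ_j\Pi_i\phi\ -\ |i\rangle\otimes\Pi_i^\perp\phi .$$

The terms on the right are mutually orthogonal, and the last has mean squared norm $\varepsilon$. Average first over the vectors $g$. By (2), the $j$-th term then contributes at most

$$\langle\Pi_i\phi|\operatorname{tr}_R\Pi_j|\Pi_i\phi\rangle .$$

For the $K$ labels $j$ belonging to message $m$, this is at most $a$. For every other label, $\Pi_j$ is independent of $\Pi_i\phi$, so the mean is at most $b$. Therefore

$$\mathbb E\|(\Gamma-1)(|i\rangle\otimes\phi)\|^2\le\varepsilon+Ka+MKb. \tag{3}$$

If $K=\dim R=1$, then $Z_i=0$ and the term $Ka$ is absent.

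*Step 2: the square root.* We have $WD^\dagger=W|D|W^\dagger=\sqrt\Gamma$ and

$$UC_m|k\rangle=\langle g_i|\phi=D^\dagger(|i\rangle\otimes\phi)+\langle g_i|\Pi_i^\perp\phi ,$$

where $\langle g_i|$ acts on $R$ only. Consequently

$$(WUC_m-J)|k\rangle=(\sqrt\Gamma-1)(|i\rangle\otimes\phi)+W\langle g_i|\Pi_i^\perp\phi .$$

Since $|\sqrt t-1|\le|t-1|$ for $t\ge0$, the bound (3) applies to the first term. The second has mean squared norm $\varepsilon$. Averaging over $k$ gives

$$\tfrac1K\,\mathbb E\|WUC_m-J\|_2^2\le4\varepsilon+2Ka+2MKb. \tag{4}$$

*Step 3: from $C_m$ to $V_m$.* The operator $J^\dagger WUV_m$ is a contraction, so $\operatorname{Re}\operatorname{tr}(J^\dagger WUC_m)\le\operatorname{tr}|C_m|$. Hence

$$\|WUC_m-J\|_2^2\ \ge\ \operatorname{tr}\big[(|C_m|-1)^2\big]\ =\ \|WUC_m-WUV_m\|_2^2 .$$

The triangle inequality gives $\|WUV_m-J\|_2\le2\|WUC_m-J\|_2$.

Let $T$ be the projector onto the event that the measured message is $m$ and the two copies of $F$ are in the state $\Phi$. Then $T^\perp(1\otimes J)\Phi=0$, so

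$$e_m(\mathcal N)=\|T^\perp(1\otimes WUV_m)\Phi\|^2\le\tfrac1K\|WUV_m-J\|_2^2\le\tfrac4K\|WUC_m-J\|_2^2 .$$

Now apply (4). ∎

## 4. The projectors

Fix an ensemble $(p,\psi)$ and rates $r_1,r_2\ge0$. We consider channels satisfying

$$r_2\le Q(\mathcal N),\qquad r_1+r_2\le\chi(\mathcal N)+Q(\mathcal N). \tag{5}$$

**Lemma 2.** *Let $0<\delta\le1$, $d=\dim(R\otimes B)$ and $c=\delta^2/(4d)$. Let $(\mathcal N_s)_{s\in S}$ be finitely many channels satisfying (5). For the $n$-fold product ensemble, there are projectors $\Pi_{\mathbf x}$ on $(R\otimes B)^{\otimes n}$ that satisfy (1) with*

$$a=|S|\,e^{-n(r_2-3\delta)},\qquad b=|S|\,e^{-n(r_1+r_2-3\delta)},$$

*and have $\varepsilon(\mathcal N_s^{\otimes n})\le16e^{-cn}$ for every $s\in S$.*

**Proof.** *A tail bound.* Let $\tau_x$ be states in dimension at most $d$, and put $h=\sum_xp(x)H(\tau_x)$. Draw $x$ from $p$, and then draw a member of an eigenbasis of $\tau_x$ with probability equal to its eigenvalue $\lambda$. The variable $Y=-\log\lambda\ge0$ has $\mathbb EY=h$ and $\mathbb Ee^Y\le d$.

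For $|t|\le1$, the power series gives $e^{tY}\le1+tY+t^2e^Y$, and hence $\mathbb Ee^{t(Y-h)}\le e^{t^2d}$. For independent copies, Markov's inequality with $t=\pm\delta/(2d)$ yields

$$\Pr\big[\pm(Y_1+\dots+Y_n-nh)>n\delta\big]\le e^{-cn}\quad\text{for each sign.} \tag{6}$$

*One channel.* Fix $s$. From now on $\mathbb E$ averages over $\mathbf x\sim p^{\otimes n}$. Put

$$\rho_{\mathbf x}=\bigotimes_{u=1}^n(\mathrm{id}\otimes\mathcal N_s)(\psi_{x_u}),\qquad\sigma_{\mathbf x}=\operatorname{tr}_R\rho_{\mathbf x},\qquad\sigma=\mathbb E\sigma_{\mathbf x}=\omega_B^{\otimes n},$$

where $\operatorname{tr}_R$ traces out all copies of $R$. Let $\phi_{\mathbf x}$ purify $\rho_{\mathbf x}$. With $h_1=H(RB|X)$, $h_2=H(B|X)$ and $h_3=H(B)$, define

$$P_1=\{\rho_{\mathbf x}\ge e^{-n(h_1+\delta)}\},\quad P_2=\{\sigma_{\mathbf x}\le e^{-n(h_2-\delta)}\},\quad P_3=\{\sigma\le e^{-n(h_3-\delta)}\}.$$

By (6), $\mathbb E\|P_v^\perp\phi_{\mathbf x}\|^2\le e^{-cn}$ for $v=1,2,3$. For $v=3$, use the constant family $\tau_x=\omega_B$ and the fact that $P_3$ does not depend on $\mathbf x$.

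Put $L_{s,\mathbf x}=P_3P_2P_1$. Since $P_1\le e^{n(h_1+\delta)}\rho_{\mathbf x}$,

$$\operatorname{tr}_RL_{s,\mathbf x}L_{s,\mathbf x}^\dagger\le e^{n(h_1+\delta)}P_3P_2\sigma_{\mathbf x}P_2P_3 .$$

We bound the right side in two ways. First, $P_2\sigma_{\mathbf x}P_2\le e^{-n(h_2-\delta)}$. Second, $P_2\sigma_{\mathbf x}P_2\le\sigma_{\mathbf x}$ and $P_3\sigma P_3\le e^{-n(h_3-\delta)}$. Since $h_2-h_1=Q$ and $h_3-h_1=\chi+Q$, condition (5) gives

$$\operatorname{tr}_RL_{s,\mathbf x}L_{s,\mathbf x}^\dagger\le e^{-n(r_2-2\delta)},\qquad\mathbb E\operatorname{tr}_RL_{s,\mathbf x}L_{s,\mathbf x}^\dagger\le e^{-n(r_1+r_2-2\delta)}. \tag{7}$$

*All channels.* Define

$$\Pi_{\mathbf x}=\Big\{\sum_{s\in S}L_{s,\mathbf x}L_{s,\mathbf x}^\dagger\ge e^{-n\delta}\Big\}.$$

Then $\Pi_{\mathbf x}\le e^{n\delta}\sum_sL_{s,\mathbf x}L_{s,\mathbf x}^\dagger$, so (7) gives (1). For each $s$ we also have the operator-norm bound $\|\Pi_{\mathbf x}^\perp L_{s,\mathbf x}\|^2\le e^{-n\delta}\le e^{-cn}$. The identity

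$$1=L_{s,\mathbf x}+P_3P_2P_1^\perp+P_3P_2^\perp+P_3^\perp$$

therefore gives

$$\|\Pi_{\mathbf x}^\perp\phi_{\mathbf x}\|^2\le4\Big(e^{-cn}+\sum_{v=1}^3\|P_v^\perp\phi_{\mathbf x}\|^2\Big).$$

Taking the mean proves the bound on $\varepsilon$. ∎

## 5. Achievability

One observation handles the boundary $r_2=0$, both here and in the converse. The *pure refinement* of an ensemble splits each $\operatorname{tr}_R\psi_x$ into its eigenvectors, weighted by their eigenvalues and labelled $x'=(x,y)$. It has $\dim R=1$, and for every channel its quantities satisfy

$$Q'=0,\qquad\chi'\ge\max\{\chi,\ \chi+Q\}. \tag{8}$$

Indeed, $H(B)$ is unchanged. For pure inputs $H(B|X')=H(E|X')$, where $E$ is the environment. By concavity, this number is at most both $H(B|X)$ and $H(E|X)=H(RB|X)$.

**Proposition 3.** *If one ensemble satisfies (5) for all $\mathcal N\in\mathfrak I$, then $(r_1,r_2)$ is achievable with isometric encoders and exponentially small maximal error.*

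**Proof.** The pair $(0,0)$ is trivial. Otherwise take any $\delta\in(0,1]$ such that $4\delta$ is smaller than each nonzero rate.

* If $r_2>0$, put $M=\lceil e^{nr_1}\rceil$ and $K=\lceil e^{n(r_2-4\delta)}\rceil$. Then $K\le(\dim A)^n$, because $Q\le\log\dim A$.
* If $r_2=0$, pass to the pure refinement, which still satisfies (5) by (8). Put $M=\lceil e^{n(r_1-4\delta)}\rceil$ and $K=1$. The term $8Ka$ of Lemma 1 is then absent.

Let $c$ be as in Lemma 2, and put $\nu=(\dim A\dim B)^2$ and $\theta=e^{-cn/(4\nu)}$. Channels lie in the diamond-norm unit ball of a real space of dimension $\nu$. Choose a maximal $\theta$-separated subset $(\mathcal N_s)_{s\in S}$ of $\mathfrak I$. Comparing volumes gives

$$|S|\le(3/\theta)^\nu=3^\nu e^{cn/4}.$$

Apply Lemma 1 to the product ensemble, with the projectors of Lemma 2 and with $2M$ messages. For all $m$ and $s$,

$$\mathbb E\,e_m(\mathcal N_s^{\otimes n})\le256e^{-cn}+16|S|e^{-n\delta}+64|S|e^{-n\delta}\le336\,|S|e^{-cn}.$$

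Fix a realization in which the average over $m$ of $\sum_se_m(\mathcal N_s^{\otimes n})$ is at most $336|S|^2e^{-cn}$. At least $M$ of the $2M$ messages then satisfy

$$\sum_se_m(\mathcal N_s^{\otimes n})\le672\,|S|^2e^{-cn}\le672\cdot9^\nu e^{-cn/2}.$$

Keep $M$ such messages. Add the unused decoding maps to one of the retained maps, which can only reduce its error.

Every $\mathcal N\in\mathfrak I$ is within $\theta$ of some $\mathcal N_s$, and telescoping gives $\|\mathcal N^{\otimes n}-\mathcal N_s^{\otimes n}\|_\diamond\le n\theta$. The maximal error on $\mathfrak I$ is thus at most $672\cdot9^\nu e^{-cn/2}+n\theta$, which is exponentially small. ∎

Suppose now that $(lr_1,lr_2)\in\bigcap_{\mathcal N}\hat C(\mathcal N^{\otimes l},p,\psi)$. Then Proposition 3 applies to the family $\{\mathcal N^{\otimes l}\}$ and the pair $(lr_1,lr_2)$. Use its code on $\lfloor n/l\rfloor$ blocks. In the remaining channel uses, send a fixed pure state and discard the output. This achieves $(r_1,r_2)$.

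Such pairs are dense in $\mathcal C(\mathfrak I)$. Hence $\mathcal C(\mathfrak I)$ is contained in all four operational regions, and the last assertion of the theorem holds.

## 6. Converse

Suppose a test accepts $\rho$ with probability at least $1-\eta$ and accepts $\sigma$ with probability at most $\beta\le1$. Monotonicity of relative entropy under this test gives

$$D(\rho\|\sigma)\ge(1-\eta)\log(1/\beta)-\log2. \tag{9}$$

Take any $(n,M,K)$ code whose average error is at most $\eta$ for all $\mathcal N\in\mathfrak I$. We allow arbitrary mixed states $\Psi_m$, so that all four regions are covered. Decompose $\Psi_m=\sum_yq(y|m)\psi_{m,y}$ into pure states. This defines an ensemble on $A^{\otimes n}$ with $x=(m,y)$, $p(x)=q(y|m)/M$ and $R=F$. The ensemble does not depend on $\mathcal N$. For the channel $\mathcal N^{\otimes n}$,

$$\chi=D(\omega_{XB}\,\|\,\omega_X\otimes\omega_B),\qquad Q+\log K=D\big(\omega_{XRB}\,\big\|\,\tfrac1K1_R\otimes\omega_{XB}\big).$$

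For the first pair of states, run the decoder and accept if its message equals the $m$ recorded in $X$. The acceptance probabilities are at least $1-\eta$ and exactly $1/M$.

For the second pair, run the decoder and test for $\Phi$ on $R$ and the quantum output. The acceptance probabilities are at least $1-\eta$ and at most $1/K^2$, because $\langle\Phi|1\otimes\tau|\Phi\rangle\le1/K$ for every state $\tau$.

By (9), for every $\mathcal N\in\mathfrak I$,

$$\chi(\mathcal N^{\otimes n})\ge(1-\eta)\log M-\log2,\qquad Q(\mathcal N^{\otimes n})\ge(1-2\eta)\log K-\log2 .$$

So if $(r_1,r_2)$ is achievable, there are ensembles on $A^{\otimes n}$ for which the numbers

$$u_n=\tfrac1n\inf_{\mathcal N}\chi(\mathcal N^{\otimes n})\ge0,\qquad v_n=\tfrac1n\inf_{\mathcal N}Q(\mathcal N^{\otimes n})$$

satisfy $\liminf u_n\ge r_1$ and $\liminf v_n\ge r_2$. If $r_2>0$, then $v_n\ge0$ for large $n$. If $r_2=0$, pass to the pure refinements; by (8), this makes $v_n=0$ without decreasing $u_n$.

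In both cases the points $(\min\{r_1,u_n\},\min\{r_2,v_n\})$ eventually belong to $\mathcal C(\mathfrak I)$, and they converge to $(r_1,r_2)$. This completes the proof of the theorem. ∎

## Appendix. The jamming theorems

The other capacity results of [1] follow by Ahlswede's robustification and elimination arguments, in the quantum form used in [1, 23]. I claim no novelty for these reductions.

Let $\mathcal T$ be a channel from $A\otimes G$ to $B$. A jammer chooses any state $\tau$ on $G^{\otimes n}$, producing the channel $\mathcal T^{\otimes n}(\cdot\otimes\tau)$. Let $\mathcal A_r$ be the average-error CET region with shared randomness hidden from the jammer, and $\mathcal A_d$ the region without shared randomness. Put $\mathfrak I=\{\mathcal T(\cdot\otimes\tau):\tau\text{ a state on }G\}$.

A finite arbitrarily varying channel $\{\mathcal N_s\}$ is the special case $\mathcal T(\rho\otimes\tau)=\sum_s\langle s|\tau|s\rangle\mathcal N_s(\rho)$, for which $\mathfrak I=\operatorname{conv}\{\mathcal N_s\}$. Write $\mathcal N_{s^l}=\mathcal N_{s_1}\otimes\dots\otimes\mathcal N_{s_l}$. The channel is *symmetrizable* if, for every $l$ and every finite family of states $\rho_i$ on $A^{\otimes l}$, there are distributions $q_i$ such that $\sum_{s^l}q_i(s^l)\mathcal N_{s^l}(\rho_j)$ is symmetric in $i$ and $j$.

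**Corollary** ([1]). *We have $\mathcal A_r=\mathcal C(\mathfrak I)$, and $\mathcal A_d$ equals $\{(0,0)\}$ or $\mathcal A_r$. For a finite arbitrarily varying channel, $\mathcal A_d=\{(0,0)\}$ if and only if the channel is symmetrizable.*

As in [1], we use three published facts.

* **(a)** [21] Every permutation-invariant state on $G^{\otimes n}$ is at most $(n+1)^{(\dim G)^2}\int\tau^{\otimes n}d\mu(\tau)$ for some probability measure $\mu$.
* **(b)** [22, Theorem 19] Take $N$ i.i.d. matrices $0\le\Lambda_t\le1$ of size $\Delta$ with $\mathbb E\Lambda_t\le\eta$, where $0<\eta\le1/2$. Their average is at most $2\eta$, except with probability at most $\Delta e^{-2N\eta^2}$.
* **(c)** [23, Theorem 40] A finite arbitrarily varying quantum channel has zero deterministic average-error capacity for classical messages if and only if it is symmetrizable.

**Proof.** The average error of a code has the form $\operatorname{tr}\Lambda\tau$, where $0\le\Lambda\le1$ acts on $G^{\otimes n}$. Take a code for $\mathfrak I$ with error at most $e^{-\gamma n}$, and permute the channel uses at random. This replaces $\tau$ by its symmetrization, so by (a) the error is at most $(n+1)^{(\dim G)^2}e^{-\gamma n}$. Hence $\mathcal C(\mathfrak I)\subseteq\mathcal A_r$.

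By (b), for fixed $\eta$ and large $n$, a random code with error at most $\eta$ can be replaced by a uniform choice among $n^2$ codes, with error at most $2\eta$. Section 6 applies to such a choice: include the code index $t$ in $X$, and let both tests run decoder number $t$. Since the jammer may choose $\tau^{\otimes n}$, this gives $\mathcal A_r\subseteq\mathcal C(\mathfrak I)$.

Sending basis vectors through a CET code transmits $MK$ classical messages with no larger average error, because $|\Phi\rangle\langle\Phi|\le\sum_k|kk\rangle\langle kk|$. Thus $\mathcal A_d\ne\{(0,0)\}$ exactly when the deterministic classical capacity is positive. Together with (c), this proves the last assertion.

If that capacity is positive, the sender can choose $t\in[n^2]$ privately and send it in $O(\log n)$ extra channel uses with vanishing error. The total error is at most the sum of the errors of the two blocks, even against an entangled jammer, because

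$$1-(1-\Lambda)\otimes(1-\Lambda')\le\Lambda\otimes1+1\otimes\Lambda'.$$

Hence $\mathcal A_d=\mathcal A_r$. ∎

## References

1. H. Boche, G. Janßen, S. Saeedinaeeni, *Simultaneous transmission of classical and quantum information under channel uncertainty and jamming attacks*, arXiv:1810.10406.
2. I. Devetak, P. W. Shor, *The capacity of a quantum channel for simultaneous transmission of classical and quantum information*, Commun. Math. Phys. 256, 287 (2005).
3. I. Bjelaković, H. Boche, J. Nötzel, *Entanglement transmission and generation under channel uncertainty: universal quantum channel coding*, arXiv:0811.4588.
4. M. Mosonyi, *Coding theorems for compound problems via quantum Rényi divergences*, IEEE Trans. Inf. Theory 61 (2015).
5. R. Klesse, *Approximate quantum error correction, random codes, and quantum channel capacity*, Phys. Rev. A 75, 062315 (2007).
6. F. Salek, A. Anshu, M.-H. Hsieh, R. Jain, J. R. Fonollosa, *One-shot capacity bounds on the simultaneous transmission of classical and quantum information*, arXiv:1809.07104.
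7. Y. Nakata, E. Wakakuwa, H. Yamasaki, *One-shot quantum error correction of classical and quantum information*, arXiv:2011.00668.
8. P. Hayden, M. Horodecki, A. Winter, J. Yard, *A decoupling approach to the quantum capacity*, arXiv:quant-ph/0702005.
9. M. Can, M. M. Wilde, *One-shot entanglement generation and distillation via Petz recovery and binary hypothesis testing*, arXiv:2610.31501.
10. H.-C. Cheng, *Quantum communication: a discrimination approach*, arXiv:2610.40358.
11. P. Colomer, A. Winter, *Decoupling by local random unitaries without simultaneous smoothing, and applications to multi-user quantum information tasks*, arXiv:2304.12114.
12. J. Rizzo, F. Girardi, L. Lami, J. Eisert, L. Leone, *Universal quantum coding*, arXiv:2609.38038.
13. K. Watanabe, T. Matsuura, R. Takagi, *All you need is the universal correlation detector: a unified approach to universalize communication protocols over quantum channels*, arXiv:2609.29954.
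14. M.-H. Hsieh, M. M. Wilde, *Entanglement-assisted communication of classical and quantum information*, IEEE Trans. Inf. Theory 56 (2010).
15. S. Lloyd, *Capacity of the noisy quantum channel*, Phys. Rev. A 55, 1613 (1997).
16. M. Horodecki, S. Lloyd, A. Winter, *Quantum coding theorem from privacy and distinguishability*, arXiv:quant-ph/0702006.
17. P. Hausladen, R. Jozsa, B. Schumacher, M. Westmoreland, W. K. Wootters, *Classical information capacity of a quantum channel*, Phys. Rev. A 54, 1869 (1996).
18. P. W. Shor, *The quantum channel capacity and coherent information*, lecture notes, MSRI Workshop on Quantum Computation (2002).
19. A. W. Harrow, C. Y.-Y. Lin, A. Montanaro, *Sequential measurements, disturbance and property testing*, Proc. SODA 2017.
20. A. Anshu, R. Jain, N. A. Warsi, *A hypothesis testing approach for communication over entanglement assisted compound quantum channel*, arXiv:1706.08286.
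21. M. Christandl, R. König, R. Renner, *Postselection technique for quantum channels with applications to quantum cryptography*, Phys. Rev. Lett. 102, 020504 (2009).
22. R. Ahlswede, A. Winter, *Strong converse for identification via quantum channels*, IEEE Trans. Inf. Theory 48, 569 (2002).
23. R. Ahlswede, I. Bjelaković, H. Boche, J. Nötzel, *Quantum capacity under adversarial quantum noise: arbitrarily varying quantum channels*, Commun. Math. Phys. 317, 103 (2013).
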